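# CAT(0) orthoscheme complexes beyond modular semilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirai proved that a flag semilattice whose principal ideals are modular has a CAT(0) orthoscheme complex. We determine how far "modular" can be weakened. The theorem holds for all lower semimodular principal ideals that are themselves CAT(0), and this class is the largest possible. We also characterize the CAT(0) property for lattices whose proper principal ideals are modular. This proves the Poset Curvature Conjecture of Brady and McCammond for those lattices. Finally, we show that the conjecture is false in general.

## 1. Introduction

The *orthoscheme complex* $K(P)$ of a graded poset $P$ is its order complex with Euclidean simplices, where an edge $p<q$ has length $\sqrt{\operatorname{rk}q-\operatorname{rk}p}$. We call $P$ *CAT(0)* if $K(P)$ is.

All semilattices are meet-semilattices of finite rank. Two elements are *compatible* if they have a common upper bound, and hence a join. A semilattice is *flag* if any three pairwise compatible elements have a common upper bound. A *modular semilattice* is a flag semilattice whose principal ideals $[0,u]$ are modular.

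A graded lattice is *lower semimodular* if
$$\operatorname{rk}a+\operatorname{rk}b\le \operatorname{rk}(a\vee b)+\operatorname{rk}(a\wedge b)$$
for all $a,b$. A join $a\vee b\vee c$ is *irredundant* if it differs from all three pairwise joins.

### Previous results

Haettel, Kielak and Schwer [HKS] proved that complemented modular lattices are CAT(0). Chalopin, Chepoi, Hirai and Osajda [CCHO] proved this for all modular lattices, and for flag semilattices with distributive principal ideals (see also Tounai [T]). To my knowledge, the most general theorem of this kind in arbitrary rank is the following.

> **Theorem (Hirai [Hi]).** Every modular semilattice is CAT(0).

Beyond modularity, there are criteria in low rank [BM, GH], and noncrossing partition lattices are known to be CAT(0) for up to seven points [BM, HKS, J]. For the $\ell^\infty$ orthoscheme metric, Haettel [Ha] obtains a weaker form of nonpositive curvature from the flag condition alone.

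The *Poset Curvature Conjecture* of Brady and McCammond [BM] states that a bounded graded poset is CAT(0) if and only if it has no short spindle (see §2). They proved it in rank at most 4.

### New results

**Theorem A.** *Let $L$ be a flag semilattice whose principal ideals are lower semimodular. Then $L$ is CAT(0) if and only if every principal ideal is CAT(0).*

This extension is optimal in the following sense.

**Theorem B.** *Let $\mathcal C$ be a class of graded lattices closed under isomorphism, principal ideals, and products with the two-element chain. The following are equivalent.*

1. *Every flag semilattice whose principal ideals lie in $\mathcal C$ is CAT(0).*
2. *Every member of $\mathcal C$ is lower semimodular and CAT(0).*

The next theorem supplies non-modular ideals for Theorem A.

**Theorem C.** *Let $M$ be a graded lattice of rank $n$ whose proper principal ideals are modular. The following are equivalent.*

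1. *$M$ is CAT(0).*
2. *If $a,b,c$ cover $z$ and $a\vee b\vee c=1$ is irredundant, then $\operatorname{rk}z\ge n-3$.*
3. *$M$ has no short spindle.*

When the proper ideals are Boolean, (1)⇔(2) is a case of Moussong's lemma [M]. Modular lattices satisfy (2), so Theorems A and C contain the theorems of [CCHO] and [Hi] quoted above. Neither is used in our proofs. We also obtain new classes defined purely combinatorially.

**Corollary D.** *The following posets are CAT(0).*

1. *Every flag semilattice with lower semimodular principal ideals in which $[0,u]$ is modular whenever $u$ is an irredundant join of three elements.*
2. *Every upper or lower semimodular lattice of finite rank and breadth at most two (that is, with no irredundant join of three elements).*
3. *Every truncation $\{0\}\cup\{u\in L:\operatorname{rk}u>k\}$ of a modular semilattice $L$, with its own grading.*

Classes (1) and (3) each strictly contain the modular semilattices. For example, (3) covers the totally isotropic subspaces of dimension greater than $k$ in a finite-dimensional symplectic space, with $0$ adjoined.

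**Theorem E.** *There is a finite graded lattice of rank 15 that has no short spindle and is not CAT(0). Hence the Poset Curvature Conjecture is false.*

We do not classify all CAT(0) semimodular lattices, and we make no claim about noncrossing partition lattices.

**Sources of the ideas.** The proof of Theorem A adapts Gromov's argument for flag complexes [BH, II.5.18], in which a geodesic spends time $\pi$ in each open star that it enters. The retraction $\omega$ in §3 generalizes Hirai's $\omega_a$. Panov and Petrunin [PP] also prove convexity by lowering the energy of a system of particles, in the setting of braid spaces. The rotation of a half circle in §5 goes back to Gromov and Moussong.

## 2. Preliminaries

### Weights and links

A *weight* on a poset is a strictly increasing real function $r$ with finitely many values. It defines $K(P)$ in place of the rank. Our posets have a least element $0$, and we normalize $r(0)=0$. We renormalize on passing to an interval or a filter $P_{\ge a}$. The opposite of an interval carries the weight $-r$, renormalized.

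A weight on a semilattice is *supermodular* if
$$r(a)+r(b)\le r(a\vee b)+r(a\wedge b)$$
for all compatible $a,b$. An increasing convex function of $r$ then satisfies the same inequality.

Let $C(P)$ be the tangent cone of $K(P)$ at $0$. Its points are the sums $x=\sum_{i=1}^k\lambda_ip_i$, where $0=p_0<p_1<\dots<p_k$ and $\lambda_i\ge0$. The *support* of $x$ consists of the $p_i$ with $\lambda_i\neq0$. Give the step $p_{i-1}<p_i$
$$\text{the height } h_i=\lambda_i+\dots+\lambda_k\quad\text{and the mass } m_i=r(p_i)-r(p_{i-1}).$$
The metric on the cell of this chain is $\sum m_i\,dh_i^2$. So a path has *energy* $\int\sum m_ih_i'^2\,dt$, and constant-speed geodesics minimize energy.

For $s\ge 0$, let $x^s$ be the largest $p_i$ with $h_i>s$, or $0$ if there is none. The decreasing step function $s\mapsto x^s$ determines $x$.

Let $\Lambda(P)$ be the unit sphere of $C(P)$. Its edge $p<q$ has length $\arccos\sqrt{r(p)/r(q)}$.

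Suppose that $P$ has a top $1$, and put $N=r(1)$. Define $Y(P)$ like $C(P)$, but with $p_k=1$ and with $\lambda_k$ any real number. Now $x^s$ is defined for all real $s$. We have $Y(P)=\mathbb R\times\operatorname{Cone}D(P)$, where
$$D(P)=\Big\{\sum m_ih_i=0,\ \sum m_ih_i^2=1\Big\}$$
is the *diagonal link*, that is, the link of the edge $\{0,1\}$ in $K(P)$. For $p\le q$, the projections of $p$ and $q$ orthogonal to $1$ have inner product $r(p)(N-r(q))/N$. Hence
$$D(P)=\Lambda(P\setminus\{1\},\rho),\qquad \rho=\frac{r}{N-r}.\tag{1}$$
If $r$ is supermodular on $P\setminus\{1\}$, then so is $\rho$.

A *spindle* [BM, §6] in an interval $[z,y]$ of a lattice is a cyclic sequence
$$v_1<u_1>v_2<\dots<u_k>v_1\qquad(k\ge2)$$
of distinct elements strictly between $z$ and $y$ such that
$$v_i\wedge v_{i+1}=z,\quad v_i\vee v_{i+1}=u_i,\quad u_{i-1}\wedge u_i=v_i,\quad u_{i-1}\vee u_i=y.$$
It is *short* if this edge loop has length less than $2\pi$ in $D[z,y]$.

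### Standard facts

A *closed geodesic* is a periodic unit-speed local geodesic. It is *short* if its length is less than $2\pi$. A piecewise spherical complex is *critical* if it is locally CAT(1) but not CAT(1).

We use the following facts from [BH] about complexes with finitely many shapes.

* A compact local geodesic consists of finitely many segments, each in a cell (I.7.29).
* A complex is locally CAT(0), respectively locally CAT(1), exactly when its links are CAT(1). A simply connected locally CAT(0) complex is CAT(0) (II.5.2, II.5.4).
* A spherical join is CAT(1) exactly when its factors are (II.3.15).
* A CAT(1) space has no short closed geodesic, and its loops of length less than $2\pi$ are null-homotopic (II.1.4).
* **(F)** A critical complex contains an isometrically embedded circle of length $\ell<2\pi$ such that all geodesic triangles of perimeter less than $\ell$ satisfy the CAT(1) inequality. Here $\ell$ is twice the injectivity radius. See II.4.16, II.5.4 and their proofs; the assertion about triangles is Alexandrov's patchwork II.4.9.

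A *sinusoid* is a function $A\cos t+B\sin t$. Let $f$ be continuous and piecewise sinusoidal, and suppose that it equals the sinusoid $S$ near $t_0$. If $f'$ jumps by $c_j$ at $t_j$, then
$$f(t)-S(t)=\sum_{t_j\text{ between }t_0\text{ and }t}c_j\sin|t-t_j|.\tag{2}$$
Call $f$ *sine-convex* if all $c_j\ge0$, and *sine-concave* if all $c_j\le0$. For sine-convex $f$, equation (2) gives
$$f\ge S\text{ on }[t_0-\pi,t_0+\pi],\text{ and each component of }\{f>0\}\text{ has length}\ge\pi.\tag{3}$$

Suppose that a function on a cone is linear on cells and convex along geodesics. Then it is sine-convex along unit-speed local geodesics of the unit sphere. Indeed, the cone over a short geodesic arc is a flat sector whose chords are geodesics.

**Lemma 1.** *If $P$ has a top, then $\Lambda(P)$ has no closed geodesic.*

*Proof.* Consider $f=\sum m_ih_i$ along a geodesic of $C(P)$, and suppose that $f'$ jumps by $c$ at $t_0$. Let $\varphi\ge0$ be a narrow tent function centered at $t_0$. Adding $\varepsilon\varphi$ to the coefficient of $1$ changes the energy by
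$$2\varepsilon\int f'\varphi'+O(\varepsilon^2)=-2\varepsilon c\,\varphi(t_0)+O(\varepsilon^2).$$
Hence $c\le0$. So $f$ is sine-concave along any closed geodesic of $\Lambda(P)$. By (3), it lies below a sinusoid on an interval of length $2\pi$. This contradicts $f>0$. ∎

**Lemma 2** (cf. [BM]). *If $P$ is CAT(0), then all the complexes $D[a,b]$ and $\Lambda(P_{\ge a})$ are CAT(1). Otherwise one of them is critical, and if $P$ has a top, it is some $D[a,b]$. In particular, intervals of a CAT(0) poset are CAT(0).*

*Proof.* The consecutive edges of an orthoscheme are mutually orthogonal. So the link of a chain $p_0<\dots<p_k$ in $K(P)$ is the join
$$\Lambda([0,p_0]^{op})*D[p_0,p_1]*\dots*D[p_{k-1},p_k]*\Lambda(P_{\ge p_k}).$$
This gives the first assertion.

The complex $K(P)$ is contractible. If it is not CAT(0), choose a chain maximal among those whose link is not CAT(1). Some factor of its link is not CAT(1). The links in that factor are join factors of links of larger chains, so the factor is critical. By (F) and Lemma 1, it is not $\Lambda$ of a poset with a top. ∎

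## 3. Proof of Theorem A

In this section, $L$ is a semilattice with an arbitrary supermodular weight. A *closed ideal* is a nonempty down-set $I$ that contains the join of any two compatible members. On $C(L)$ define
$$f_I(x)=\min\{s\ge0:x^s\in I\}=\sum_{p_i\notin I}\lambda_i .$$
This is the height of the first step that leaves $I$, or $0$ if no step does. It is linear on cells.

**Lemma 3.** *For every closed ideal $I$, the function $f_I$ is convex along local geodesics of $C(L)$.*

*Proof.* Let $\omega(p)$ be the largest element of $I$ below $p$. If $p\le q$, then $\omega(q)\wedge p=\omega(p)$ and $\omega(q)\vee p\le q$. Supermodularity gives
$$0\le r(\omega q)-r(\omega p)\le r(q)-r(p).\tag{4}$$

Let $x(t)$ be a constant-speed geodesic. Suppose that the piecewise linear function $f(t)=f_I(x(t))$ satisfies $f'(0-)>v>f'(0+)$ for some $v$. Then $f(0)>0$, since $f\ge0$. Put $g(t)=f(0)-\delta+vt$ with $\delta>0$ small. There is a small interval $[\alpha,\beta]$ around $0$ on which $g>0$, with $f>g$ inside and $f=g$ at the ends.

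On this interval define
$$y(t)^s=\begin{cases}\omega(x(t)^s)&s\ge g(t),\\ x(t)^s&s<g(t).\end{cases}$$
This is decreasing in $s$. It defines a continuous piecewise linear path with the same endpoints as $x$.

For each step of $x(t)$, put $\mu_i=m_i-\big(r(\omega p_i)-r(\omega p_{i-1})\big)$. By (4), $0\le\mu_i\le m_i$. In passing from $x$ to $y$, each step with $h_i>g$ loses mass $\mu_i$, and the lost mass appears at height $g$. Consider
$$\Phi(t)=\sum_{h_i>g}\mu_i(h_i-g)=\int_{g(t)}^\infty\big(r(x(t)^s)-r(\omega (x(t)^s))\big)\,ds .$$
This function is continuous and piecewise linear. It vanishes at $\alpha$ and $\beta$ and is positive in between. Almost everywhere,
$$|x'|^2-|y'|^2=\sum_{h_i>g}\mu_i(h_i'^2-v^2)=\sum_{h_i>g}\mu_i(h_i'-v)^2+2v\Phi'.$$
The last term integrates to zero. The sum of squares has positive integral, since otherwise $\Phi'$ would vanish almost everywhere. So $y$ has less energy than $x$, a contradiction. ∎

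**Proposition 4.** *If $L$ is flag, then $\Lambda(L)$ has no short closed geodesic.*

*Proof.* Let $J(c)$ be the set of elements compatible with $c$. Since $L$ is flag, it is a closed ideal.

Suppose that $\gamma$ is a closed geodesic of length $\ell<2\pi$. Let $u(t)$ be the largest element in the support of $\gamma(t)$. Choose $c$ maximal such that $u(t)\in J(c)$ for all $t$; the element $0$ has this property.

By Lemma 1, $\gamma$ is not contained in $\Lambda([0,c])$. So there is a time $t_0$ with $u(t_0)\not\le c$, near which the support is constant. Let $q$ be the least element of this support with $q\not\le c$. Then $c'=c\vee q$ exists and $c'>c$.

Near $t_0$, the height of the step ending at $q$ is a sinusoid $S$. It is positive on an open interval $U\ni t_0$ of length $\pi$.

Fix $t_1\in U$ and put $H=c\vee u(t_1)$. We claim that $q\le H$. If not, then $f_{[0,H]}\circ\gamma=S$ near $t_0$, because the support elements preceding $q$ lie below $c$. Lemma 3 and (3) then give $f_{[0,H]}(\gamma(t_1))\ge S(t_1)>0$. This contradicts $u(t_1)\le H$.

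So $H$ is a common upper bound of $c'$ and $u(t_1)$. Thus the nonnegative sine-convex function $f_{J(c')}\circ\gamma$ vanishes on $U+\ell\mathbb Z$. The components of the complement have length less than $\pi$. By (3), the function vanishes identically. This contradicts the maximality of $c$. ∎

*Proof of Theorem A.* We prove it for every supermodular weight. Necessity is in Lemma 2.

Conversely, if the principal ideals are CAT(0), then every $D[a,b]$ is CAT(1). Each $L_{\ge a}$ is flag with a supermodular weight. So no $\Lambda(L_{\ge a})$ is critical, by Proposition 4 and (F). Lemma 2 shows that $L$ is CAT(0). ∎

The same proposition allows us to add a top.

**Proposition 5.** *Let $M$ be a weighted lattice such that $M\setminus\{1\}$ is flag and $r$ is supermodular on it. If all proper principal ideals of $M$ are CAT(0), then so is $M$.*

*Proof.* For $b\ne1$, the complex $D[a,b]$ is CAT(1). By (1) and Proposition 4, no $D[a,1]$ is critical. Apply Lemma 2. ∎

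## 4. Proof of Theorem B

Theorem A gives (2)⇒(1). Assume (1). Each $M\in\mathcal C$ is itself a flag semilattice, so it is CAT(0).

Suppose that $a,b\in M$ violate lower semimodularity, and put $z=a\wedge b$. Define
$$L=\{(u,i,j)\in M\times\{0,1\}^2:\ i=1\Rightarrow u\le a,\ \ j=1\Rightarrow u\le b\}.$$
This is a down-set of the product, so its principal ideals lie in $\mathcal C$. It is also flag. Indeed, if one of three pairwise compatible elements has $i=1$, then all three first coordinates lie below $a$, and similarly for $j$.

In $\Lambda=\Lambda(L_{\ge(z,0,0)})$ consider the edge loop
$$(a,0,0),\,(a\vee b,0,0),\,(b,0,0),\,(b,0,1),\,(z,0,1),\,(z,1,1),\,(z,1,0),\,(a,1,0).$$
A two-edge path that rises from relative rank $\alpha$ to $\kappa$ and descends to $\beta$ has length
$$\arccos\sqrt{\alpha/\kappa}+\arccos\sqrt{\beta/\kappa}.$$
This equals $\pi/2$ if $\alpha+\beta=\kappa$, and is smaller if $\alpha+\beta>\kappa$. Our loop consists of three paths of the first kind and one of the second. So its length is less than $2\pi$.

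The complex $\Lambda$ is the union of the four subcomplexes below $(1,0,0)$, $(b,0,1)$, $(z,1,1)$ and $(a,1,0)$. In this cyclic order, opposite subcomplexes are disjoint. Map the four consecutive intersections to the corners of a square, and extend over the four subcomplexes into its sides. The loop maps with degree one, so it is not null-homotopic. Thus $\Lambda$ is not CAT(1), and $L$ is not CAT(0). This contradicts (1). ∎

## 5. Proof of Theorem C

Write $r$ for the rank. Call $(z;a,b,c)$ *bad* if all pairwise meets of $a,b,c$ equal $z$, the join $a\vee b\vee c=1$ is irredundant, and
$$V:=r(a)+r(b)+r(c)-2r(z)<r(1).$$
We show that each of the three conditions fails exactly when a bad quadruple exists.

### 5.1. Angles and spindles

Work in an interval $[z,y]$ of rank $N$. Suppose that $a,b>z$ satisfy $a\wedge b=z$ and $a\vee b<y$, and let $\alpha,\beta$ be their relative ranks. Then $a\vee b$ has relative rank $\alpha+\beta$.

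Take disjoint sets of masses $\alpha,\beta$ in a measure space of total mass $N$. *Center* their indicator functions by subtracting the means. The angle $\theta(a,b)$ between the resulting vectors satisfies
$$\cos\theta(a,b)=-\sqrt{\frac{\alpha\beta}{(N-\alpha)(N-\beta)}}.$$
The centered indicator of the union is the sum of these two vectors. Hence $\theta(a,b)$ is the length of the edge path $a,\,a\vee b,\,b$ in $D[z,y]$. It exceeds $\pi/2$ and increases strictly with $\alpha$ and $\beta$.

For a partition into three sets, the centered indicators sum to zero, so their three angles sum to $2\pi$. Now let $a,b,c$ have pairwise meets $z$ and irredundant join $y$. By monotonicity,
$$\theta(a,b)+\theta(b,c)+\theta(c,a)<2\pi\iff r(a)+r(b)+r(c)-2r(z)<r(y).\tag{5}$$
The right side is impossible when $[z,y]$ is modular. So if the inequalities in (5) hold, then $y=1$ and $(z;a,b,c)$ is bad.

A spindle in a lattice has $k\ge3$, since $k=2$ would give $u_1=u_2$. A short spindle in $M$ has $k\le3$, since $\theta>\pi/2$. By (5), **a short spindle yields a bad quadruple.**

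### 5.2. A bad quadruple violates all three conditions

Choose a bad quadruple with $r(z)$ maximal and, subject to that, with $V$ minimal. Put $a'=(a\vee b)\wedge(a\vee c)$, define $b',c'$ symmetrically, and let
$$z'=(a\vee b)\wedge(b\vee c)\wedge(c\vee a).$$
The elements $a',b',c'$ have the same pairwise joins as $a,b,c$, and their pairwise meets equal $z'$. Adding the modular identities for the three joins gives $V'=V-\tfrac12(r(z')-r(z))$. So $(z';a',b',c')$ is bad, and therefore $z'=z$. In particular, $a\wedge(b\vee c)=z$.

Suppose that $z<d<a$. If $d\vee b\vee c=1$, then $(z;d,b,c)$ is bad with smaller $V$, which is impossible. So $d\vee b\vee c<1$. Modularity gives
$$a\wedge(b\vee d)=a\wedge(c\vee d)=d$$
and
$$r(d\vee b\vee c)=r(d)+r(b)+r(c)-2r(z)=r(b\vee d)+r(c\vee d)-r(d).$$
The second identity shows that $(b\vee d)\wedge(c\vee d)=d$. Thus $(d;a,b\vee d,c\vee d)$ is bad, with the same $V$. This contradicts the choice of $z$.

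Therefore $a$ covers $z$, and by symmetry so do $b$ and $c$. Condition (2) fails. By (5), the hexagon
$$a,\ a\vee b,\ b,\ b\vee c,\ c,\ c\vee a$$
is a short spindle in $[z,1]$, so condition (3) fails.

We show that this hexagon is a closed geodesic in $D[z,1]$, so that condition (1) fails too. We must check that its two directions at each vertex are at distance at least $\pi$. At $a\vee b$, they are distinct points of the discrete join factor $D[z,a\vee b]$ of the link.

At $a$, the link is $D[a,1]=\Lambda(L',\rho)$, where $L'=[a,1]\setminus\{1\}$ and $\rho$ is supermodular. The two directions are the incompatible atoms $p=a\vee b$ and $p'=a\vee c$ of $L'$. On $C(L')$, let $g_p$ be the height of the first step whose upper end is $\ge p$, or $0$ if there is none. By supermodularity, that step has mass at least $\rho(p)$. On each cell, at most one of $g_p,g_{p'}$ is nonzero. Hence
$$\sqrt{\rho(p)}\,g_p-\sqrt{\rho(p')}\,g_{p'}$$
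is 1-Lipschitz. It takes the values $1$ and $-1$ at the two unit directions, so their distance in the link is at least $\pi$. The other vertices are symmetric.

Conversely, a failure of condition (2) is itself a bad quadruple.

### 5.3. If $M$ is not CAT(0), there is a bad quadruple

By Lemma 2, some $D[z,y]$ is critical. In this subsection we rename $[z,y]$ as $M$, with rank $N$. By §5.1, it suffices to find three elements with pairwise meets $0$, irredundant join $1$, and angle sum less than $2\pi$.

Let $\gamma$ be the circle given by (F), of length $\ell$. Let $w$ denote the lowest height of a point of $Y(M)$. On $D(M)$, the lowest height is negative and the top height is positive.

**Step 1. Every loop sufficiently close to $\gamma$ in the uniform topology has length at least $\ell$.**

Otherwise, take shorter loops $\gamma_n\to\gamma$. Put $x_i=\gamma_n(i\ell/4)$, and let $o$ be a midpoint of $x_0,x_2$. For $i=1,3$, the triangle $x_0x_ix_2$ has perimeter less than $\ell$. By (F),
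$$\cos d(x_i,o)\ge\frac{\cos d(x_i,x_0)+\cos d(x_i,x_2)}{2\cos(d(x_0,x_2)/2)}\longrightarrow1 .$$
Thus $d(x_1,x_3)\to0$. But $d(x_1,x_3)\to\ell/2$, because $\gamma$ is isometrically embedded.

**Step 2. Convexity above the lowest height.**

For $H\ne1$ and $q\ne0$, define on $Y(M)$
$$f_H(x)=\min\{s:x^s\le H\},\qquad g_q(x)=\sup\{s:q\le x^s\}.$$
We claim that along local geodesics of $D(M)$, the function $f_H$ is sine-convex where $f_H>w$, and $g_q$ is sine-concave where $g_q>w$.

It suffices to prove ordinary convexity and concavity along a geodesic $x(t)$ of $Y(M)$. Near the time in question, choose a constant level $s_0$ slightly above $w$. No height crosses it, so $u=x(t)^{s_0}<1$ is constant. The steps above and below $s_0$ can be varied independently and contribute separate terms to the energy. So the upper steps, with heights measured from $s_0$, form a local geodesic in $C([0,u])$. Lemma 3 with $I=[0,H\wedge u]$ gives the claim for $f_H$.

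Now replace each upper height $h$ by $s_1-h$, for a large constant $s_1$. This local isometry gives a local geodesic in $C([0,u]^{op})$. Since $[0,u]$ is modular, Lemma 3 applies there with $I=[q,u]$. It shows that $s_1-g_q$ is convex.

**Step 3. The top step persists for a half period.**

Call $t_0$ *generic* if the chain of $\gamma(t)$ is constant near $t_0$. Fix such a time, and let $q$ be the least nonzero element of that chain. Near $t_0$, its height is
$$S(t)=R\cos(t-\tau),\qquad R>0,\quad |t_0-\tau|<\pi/2.$$
Put $U=(\tau-\pi/2,\tau+\pi/2)$. Since $w<0$, there is an open interval $W$ with $\overline U\subset W\subset(t_0-\pi,t_0+\pi)$ on which $S>w$. We claim that for $t\in W$,
$$q\le\gamma(t)^s\ \text{ if }s<S(t),\qquad q\wedge\gamma(t)^s=0\ \text{ if }s\ge S(t).\tag{6}$$

If $q\not\le H$, then $f_H\circ\gamma=S$ near $t_0$. Apply Step 2 and equation (2) at successive breakpoints, moving away from $t_0$. This gives $f_H\circ\gamma\ge S>w$ throughout $W$. If the first assertion failed, $H=\gamma(t)^s$ would contradict this inequality.

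Consequently, every $0\ne q'\le q$ satisfies $g_{q'}\circ\gamma\ge S>w$ on $W$. This function is sine-concave on $W$ and equals $S$ near $t_0$. By equation (2), it equals $S$ on all of $W$. This proves the second assertion.

The function $g_q\circ\gamma$ is $\ell$-periodic, whereas $S(t+\ell)=S(t)$ holds on no interval. So $W$ embeds in $\mathbb R/\ell\mathbb Z$.

**Step 4. The point $\gamma(\tau)$ is the vertex $q$.**

Fix a small $\varepsilon>0$. For $t\in U$, replace $\gamma(t)^s$ by $\gamma(t)^s\vee q$ for all $s<(1+\varepsilon)S(t)$. Leave the rest of the loop unchanged. By (6), only the levels $s\ge S(t)$ change, and the new elements lie below $\gamma(t)^0<1$. By modularity, their ranks increase by exactly $m=r(q)$. So this operation moves mass $m$ from height $S$ to height $(1+\varepsilon)S$. Center and normalize the heights to obtain a loop $\gamma_\varepsilon$ in $D(M)$.

On each subinterval of constant combinatorial type, regard the heights as functions on a finite measure space of mass $N$. Let $e$ be the centered indicator of the moved mass. Then $\gamma_\varepsilon$ is the normalization of $\gamma+\varepsilon Se$, and
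$$|e|^2=m(1-m/N),\qquad\langle\gamma,e\rangle=mS,\qquad\langle\gamma',e\rangle=mS'.$$
Since $\gamma,\gamma'$ are orthonormal, $|e|\ge mR$. In $\mathbb R^3$, put
$$\Gamma=(\cos(t-\tau),\sin(t-\tau),0),\qquad E=\big(mR,\,0,\,\sqrt{|e|^2-m^2R^2}\big).$$
The triples $(\gamma,\gamma',e)$ and $(\Gamma,\Gamma',E)$ have the same Gram matrix. So on $U$, the loop $\gamma_\varepsilon$ has the same speed as the normalization of
$$\Gamma+\varepsilon SE=\cos(t-\tau)\big((1,0,0)+\varepsilon RE\big)+\sin(t-\tau)(0,1,0).$$
That normalized curve is half of a great circle. Hence $\gamma_\varepsilon$ has length $\ell$. By Step 1, it cannot be shortened locally, so it is a closed geodesic after reparametrization.

Consider $g_q\circ\gamma_\varepsilon$ at $t=\tau+\pi/2$, where its value is $0>w$. With respect to arclength, its right derivative is $-R$ and its left derivative is
$$-R\,\frac{1+\varepsilon|e|^2/m}{|(1,0,0)+\varepsilon RE|}=-R\,\frac{1+\varepsilon|e|^2/m}{1+\varepsilon mR^2+O(\varepsilon^2)}.$$
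By Step 2, the left derivative is at least the right one. Letting $\varepsilon\to0$ gives $|e|\le mR$. Thus $\langle\gamma(\tau),e\rangle=|e|$, and $\gamma(\tau)=e/|e|$. This point has just two heights, and the upper one has mass $m$. By (6), it is the vertex $q$.

**Step 5. Counting.**

Call the times $\tau$ obtained in this way *peaks*, with associated data $q_\tau,R_\tau,S_\tau,U_\tau$. The set of peaks is $\ell$-periodic.

Distinct peaks $\tau,\tau'$ are at least $\pi/2$ apart. Otherwise $S_\tau(\tau')$ would be a positive height of $\gamma(\tau')$, which gives $R_{\tau'}=R_\tau\cos(\tau-\tau')<R_\tau$. By symmetry we would also have $R_\tau<R_{\tau'}$. So there are at most three peaks per period.

At each generic time $t$, the top height equals $S_\tau(t)$ for some peak with $t\in U_\tau$. The top height is continuous and positive, so the intervals $U_\tau$ cover $\mathbb R$. Consecutive peaks $\tau<\tau'$ are therefore less than $\pi$ apart.

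Choose a generic $t\in U_\tau\cap U_{\tau'}$ with $S_\tau(t)\ne S_{\tau'}(t)$. By (6),
$$q_\tau\wedge q_{\tau'}=0,\qquad q_\tau\vee q_{\tau'}\le\gamma(t)^0<1.$$
The corresponding vectors $e,e'$ are centered indicators of disjoint sets. They make angles $t-\tau$ and $\tau'-t$ with $\gamma(t)$. Hence
$$\theta(q_\tau,q_{\tau'})\le\tau'-\tau.\tag{7}$$

Let $c$ be the join of all the $q_\tau$, and suppose that $c<1$. Use equation (1) to view $\gamma$ in $\Lambda(M\setminus\{1\},\rho)$. The function $f_{[0,c]}\circ\gamma$ of §3 is sine-convex and vanishes at every peak. By (3), it vanishes identically. Then $\gamma$ lies in $\Lambda([0,c],\rho)$, contradicting Lemma 1.

So $c=1$. Since the vertices at consecutive peaks have join less than $1$, there are exactly three peaks per period. Their vertices have pairwise meets $0$ and irredundant join $1$. By (7), their angle sum is at most $\ell<2\pi$. This proves Theorem C. ∎

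## 6. Proof of Corollary D

(1) We show by induction on rank that each $[0,u]$ is CAT(0). If $[0,u]$ is modular, use Theorem C. Otherwise $u$ is not an irredundant join of three elements. This says exactly that $[0,u]\setminus\{u\}$ is flag, so Proposition 5 applies. Theorem A finishes the proof.

(2) The lower semimodular case follows from (1). Reversing the order preserves both the breadth and the orthoscheme complex, which gives the upper semimodular case.

(3) First let $M$ be a modular lattice of rank at least $n\geq1$, and consider the graded lattice $\{x\in M:\operatorname{rk}x<n\}\cup\{1\}$. Its proper principal ideals are modular. Three covers of $z$ have a join in $M$ of rank at most $\operatorname{rk}z+3$. So this lattice satisfies condition (2) of Theorem C and is CAT(0).

Every nontrivial principal ideal of the truncation of $L$ is the opposite of such a lattice. The truncation has the same joins as $L$, so it is flag. Its rank function is $\max(\operatorname{rk}-k,0)$, which is supermodular. Theorem A applies. ∎

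## 7. Proof of Theorem E

Let $Q$ consist of the following subsets of $\mathbb Z/6$, ordered by inclusion.

| Subset | Weight |
|---|---|
| $\varnothing$ | 0 |
| $\{i\}$ | 5 |
| $\{i,i+1\}$ | 6 |
| $T_j=\{j-1,j,j+1\}$ for $j=1,3,5$ | 10 |
| $\mathbb Z/6$ | 15 |

This family is closed under intersection, so it is a lattice. Into each cover $p<q$, insert a chain of $r(q)-r(p)-1$ new elements. The result is a graded lattice $P$ of rank 15. It contains $Q$ as a sublattice, and its rank function extends $r$.

The complex $D(Q)$ consists of three pieces, one below each $T_j$. They are glued in a ring at the vertices $\{0\},\{2\},\{4\}$. By equation (1), the edge lengths are as follows.

| Edge | Length |
|---|---|
| singleton to pair | $\pi/6$ |
| singleton to triple | $\pi/3$ |
| pair to triple | $\eta=\arccos(1/\sqrt3)$ |

Note that $\pi/6<\eta<\pi/3$.

**$P$ has no short spindle.** Each element of a spindle, and each end of its interval, is a join or a meet of two incomparable elements. No inserted element is of this form. So every spindle of $P$ is a spindle of $Q$, with the same length.

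For every interval of $Q$ other than $Q$ itself, the comparability graph of its interior is a forest. A spindle is therefore a simple edge cycle in $D(Q)$. It cannot lie in one piece, because $u_{i-1}\vee u_i=\mathbb Z/6$. So it crosses each piece from $\{j-1\}$ to $\{j+1\}$.

Such a crossing passes through $\{j\}$ or $T_j$. Every edge path from $\{j\pm1\}$ to either of these vertices has length at least $\pi/3$. The spindle thus has length at least $2\pi$.

**$P$ is not CAT(0).** Since $\cos(\pi/3)=\cos(\pi/6)\cos\eta$, each triangle of $D(Q)$ has a right angle at its pair vertex. The two triangles at $\{j-1,j\}$ therefore form an equilateral spherical triangle of side $\pi/3$, with vertices $\{j-1\},\{j\},T_j$. Its median from $T_j$ has length $\eta$, so all its medians do. The same holds on the side of $\{j+1\}$.

We can thus cross each piece in length $2\eta$, by passing through the midpoint of the edge from $\{j\}$ to $T_j$. This gives a loop of length $6\eta<2\pi$. It goes once around the ring, so it is not null-homotopic in $D(Q)$.

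Send each element inserted in a cover $p<q$ to $p$ if $p\ne\varnothing$, and to $q$ otherwise. This order-preserving map induces a retraction $D(P)\to D(Q)$. So the loop is not null-homotopic in $D(P)$ either. Hence $D(P)$ is not CAT(1), and $P$ is not CAT(0) by Lemma 2. ∎

## References

* [BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
* [BM] T. Brady and J. McCammond, *Braids, posets and orthoschemes*, Algebr. Geom. Topol. 10 (2010); arXiv:0909.4778.
* [CCHO] J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, *Weakly modular graphs and nonpositive curvature*, arXiv:1409.3892.
* [GH] K. Goldman and A. Herron, *The Deligne complex for the $B_3$ Artin group*, arXiv:2503.15820.
* [Ha] T. Haettel, *A link condition for simplicial complexes, and CUB spaces*, arXiv:2211.07857.
* [HKS] T. Haettel, D. Kielak and P. Schwer, *The 6-strand braid group is CAT(0)*, Geom. Dedicata 182 (2016); arXiv:1304.5990.
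* [Hi] H. Hirai, *A nonpositive curvature property of modular semilattices*, arXiv:1905.01449.
* [J] S. G. Jeong, *The seven-strand braid group is CAT(0)*, Manuscripta Math. (2023).
* [M] G. Moussong, *Hyperbolic Coxeter groups*, Ph.D. thesis, Ohio State University, 1988.
* [PP] D. Panov and A. Petrunin, *Braid spaces have no geodesic loops*, arXiv:2610.27437.
* [T] S. Tounai, *A criterion for a locally distributive semilattice to have CAT(0) orthoscheme complex*, arXiv:1612.08330.
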